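\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Dvoretzky-Milman Theorem for kernels of iid matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the kernel of a single random matrix with iid symmetric entries satisfies the Dvoretzky-Milman Theorem, for every convex body and with exponentially high probability, if and only if the entries have a finite variance. In that case the sections are almost Euclidean up to the same dimension as in the gaussian case: $c\eps^2$ times the critical dimension, for an absolute constant $c$.
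\end{abstract}

\section{Introduction}
Milman's proof \cite{Mil} of Dvoretzky's theorem \cite{Dvo} shows that most sections of a convex body are almost Euclidean, as long as their dimension is below a threshold determined by two simple parameters. Let $K\subset\R^n$ be a centrally symmetric convex body, let $\|\ \|_K$ be the associated norm, and let $K^\circ$ be the polar body. If $G$ is the standard gaussian vector in $\R^n$, put
$$
\ell(K)=\E\|G\|_K \qquad {\rm and} \qquad b(K)=\sup_{x\in S^{n-1}}\|x\|_K .
$$

\begin{Definition}
The critical dimension of $K$ is $d^*(K)=(\ell(K)/b(K))^2$.
\end{Definition}

One always has $d^*(K)\le n$, and every $K$ has a linear image whose critical dimension is at least $c\log n$. We state Milman's theorem with the dependence on $\eps$ obtained by Gordon \cite{Gor} and Schechtman \cite{Sch}; see \cite{AGM} for background.

\begin{Theorem}\label{thm:DM}
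There is an absolute constant $c$ for which the following holds. Let $0<\eps<1$ and $1\le d\le c\eps^2d^*(K)$, and let $E\subset\R^n$ be a Haar distributed subspace of dimension $d$. With probability at least $1-2\exp(-c\eps^2d^*(K))$, every $x\in E$ satisfies
\begin{equation}\label{eq:DM}
(1-\eps)\frac{\ell(K)}{\sqrt n}\|x\|_2\le\|x\|_K\le(1+\eps)\frac{\ell(K)}{\sqrt n}\|x\|_2 .
\end{equation}
\end{Theorem}

A Haar distributed subspace is the range of an $n\times d$ gaussian matrix. It is natural to ask whether Theorem \ref{thm:DM} is \emph{universal}: can the gaussian entries be replaced by other independent random variables? An example of Mendelson \cite{Men}, which we state for random signs, suggests that the answer is no.

\begin{Example}\label{ex:cube}
Let $K=B_\infty^n$, so that $d^*(K)\sim\log n$, and let $T$ be an $n\times d$ matrix of independent signs with $d\sim\log n$ and $2^d\le\sqrt n$. With high probability every sign pattern appears as a row of $T$, and then $\|Tx\|_\infty=\|x\|_1$. The range of $T$ is therefore isometric to $\ell_1^d$, which is as far from Euclidean as a $d$-dimensional space can be.
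\end{Example}

This obstruction has led to constructions that use \emph{two} random matrices. Mendelson \cite{Men} proved an isomorphic version of Theorem \ref{thm:DM} for the product of a subgaussian matrix and an independent, possibly heavy-tailed one. Bartl and Mendelson \cite{BM} then obtained an almost isometric version for $d\le c\eps^2d^*(K)/\log(1/\eps)$ and $d^*(K)\gtrsim\log n$. In their product one factor has iid subgaussian entries, and the rows of the other are rotation invariant and have four moments.

Our starting point is that a Haar distributed subspace is also the \emph{kernel} of an $(n-d)\times n$ gaussian matrix. For non-gaussian entries the two descriptions behave very differently.

\begin{framed}
When formulated for kernels, the Dvoretzky-Milman Theorem is universal. One matrix with iid symmetric entries suffices, and the only condition is a finite variance. For example, for every $K$, the solutions of $n-d$ random linear equations with coefficients $\pm1$ are likely to satisfy \eqref{eq:DM} whenever $d\le c\eps^2d^*(K)$.
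\end{framed}

\subsection{The ensemble}
Let $\xi$ be a symmetric random variable that is not almost surely zero. Let $Z_1,Z_2,\dots$ be independent random vectors in $\R^n$ whose coordinates are independent copies of $\xi$, and set
$$
E_k=\{x\in\R^n \ : \ \inr{Z_i,x}=0 \ {\rm for \ every} \ 1\le i\le n-k\}.
$$
Then $E_1\subset E_2\subset\dots\subset E_n=\R^n$ and $\dim E_k\ge k$. Rescaling $\xi$ does not change these subspaces, so a finite variance may be normalized.

\begin{Assumption}\label{ass:xi}
The random variable $\xi$ is symmetric and $\E\xi^2=1$.
\end{Assumption}

Kernels of non-gaussian matrices have been studied from several directions. Upper bounds on the diameter of $K\cap E_k$ in terms of the mean width of $K$ are known in great generality \cite{MPT,Men2}. Oymak and Tropp \cite{OT} proved that the threshold at which a kernel misses a given set is universal, for entries with more than four moments and in the regime where the relevant dimensions are comparable to $n$. For subgaussian entries, Nguyen and Vu \cite{NV} showed that a unit vector in $E_1$ has $\ell_\infty$ norm of order $\sqrt{\log n/n}$, and that any $n^c$ of its coordinates are asymptotically gaussian. Further estimates on its order statistics appear in \cite{LO,LT}. To our knowledge, \eqref{eq:DM} has not been established in the literature for kernels and an arbitrary norm, even for random signs and with constants in place of $1\pm\eps$.

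\subsection{The main result}
\begin{Theorem}\label{thm:main}
There is an absolute constant $c_0>0$ such that for every symmetric random variable $\xi$ that is not almost surely zero, the following are equivalent.
\begin{description}
\item{$(1)$} $\E\xi^2<\infty$.
\item{$(2)$} For every $0<\eps<1$ there is $c=c(\eps,\xi)>0$ such that for every $n$, every $K\subset\R^n$ and every $1\le d\le c_0\eps^2d^*(K)$, with probability at least $1-2\exp(-cd^*(K))$, every $x\in E_d$ satisfies \eqref{eq:DM}.
\item{$(3)$} There are $0<c\le1/2$ and $D\ge1$ such that for every $n$, every $K\subset\R^n$ and every $1\le d\le cd^*(K)$, with probability at least $1-2\exp(-cd^*(K))$, the space $(E_d,\|\ \|_K)$ is $D$-isomorphic to a Euclidean space.
\end{description}
\end{Theorem}

Neither the dimension nor the radius of the section in $(2)$ depends on $\xi$, and no assumption is made on the position of $K$. The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is proved in Section \ref{sec:infinite}. The implication $(1)\Rightarrow(2)$ follows from an estimate that remains valid above the critical dimension. We write $S_F$ for the Euclidean unit sphere of a subspace $F$. From here on, Assumption \ref{ass:xi} is in force everywhere except in Section \ref{sec:infinite}.

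\begin{Theorem}\label{thm:deviation}
There is an absolute constant $C$, and for every $0<\gamma\le1/4$ there is $c=c(\gamma,\xi)>0$, such that if $\gamma d^*(K)\le d\le n$, then with probability at least $1-2\exp(-cd)$,
$$
\sup_{x\in S_{E_d}}\left|\sqrt n\|x\|_K-\ell(K)\right|\le C\sqrt d\,b(K).
$$
\end{Theorem}

To deduce $(2)$, take $c_0=\min\{C^{-2},1/2\}$ and $\gamma=c_0\eps^2/2$. Apply Theorem \ref{thm:deviation} in dimension $d'=\lfloor c_0\eps^2d^*(K)\rfloor\ge\gamma d^*(K)$, and recall that $E_d\subset E_{d'}$.

\vskip0.3cm
The proof of Theorem \ref{thm:deviation} has three components. For $x\in\R^n$ let $x^*$ be the nonincreasing rearrangement of $(|x_i|)_{i=1}^n$, and for $1\le j\le n$ put
$$
\|x\|_{[j]}=\Bigl(\sum_{i\le j}(x_i^*)^2\Bigr)^{1/2} \qquad {\rm and}\qquad \phi(j)=j\log(en/j).
$$
The function $\phi(j)$ is increasing and $\phi(j)/j$ is decreasing.

The first component uses the independence of the \emph{columns} of the matrix. It shows that $E_k$ is spread over the coordinates almost as evenly as a $k$-dimensional subspace can be.

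\begin{Theorem}\label{thm:spread}
For $0<\eta\le1$ there are $\Lambda\ge1$ and $c>0$, depending on $\eta$ and $\xi$, such that if $\Lambda\phi(j)\le k\le\eta^2n/300$, then with probability at least $1-2\exp(-ck)$,
$$
\sup_{x\in S_{E_k}}\|x\|_{[j]}^2\le(1+\eta)\frac kn .
$$
\end{Theorem}

The second uses the independence of the \emph{rows}. It shows that when $d$ is proportional to $k$, the subspace $E_d$ sits in $E_k$ much like a Haar distributed one, however small $k/n$ may be.

\begin{Theorem}\label{thm:step}
There is an absolute constant $C$, and for every $0<\gamma<1$ there is $c=c(\gamma,\xi)>0$, such that the following holds. Let $\gamma k\le d\le k\le n$ and let $f:\R^n\to\R$ be a Lipschitz function. Denote by $L$ the Lipschitz constant of $f$ on $S_{E_k}$ and by $\bar f$ its average on $S_{E_k}$. With probability at least $1-2\exp(-ck)$,
$$
\sup_{x\in S_{E_d}}|f(x)-\bar f|\le CL\sqrt{d/k}.
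$$
\end{Theorem}

Iterating Theorem \ref{thm:step} from $\R^n$ down to $E_d$ would take an unbounded number of steps, each with its own error. Instead, we study the $j$ largest coordinates of the vectors in $E_d$ in one step, starting from a subspace $E_k$ with $k$ proportional to $d+\phi(j)$. Theorem \ref{thm:spread} contains all the information on $E_k$ that this requires. The outcome is the third component. Let $g$ be a standard gaussian variable and define $q\in\R^n$ by $q_i\ge0$ and $\Pr(|g|>q_i)=i/n$. Since $q_i^2\le2\log(n/i)$,
\begin{equation}\label{eq:q}
\|q\|_{[j]}^2\le2\phi(j).
\end{equation}

\begin{Theorem}\label{thm:profile}
There is an absolute constant $C$, and for every $0<\eps\le1/2$ there is $c=c(\eps,\xi)>0$, such that for $1\le d\le n$, with probability at least $1-2\exp(-cd)$, every $y\in\sqrt nS_{E_d}$ satisfies
\begin{equation}\label{eq:profile}
\|y^*-q\|_{[j]}\le C\bigl(\sqrt d+\eps\sqrt{\phi(j)}\bigr)\qquad{\rm for\ every}\ 1\le j\le n.
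\end{equation}
The vector $y=G$ also satisfies \eqref{eq:profile} with probability at least $1-2\exp(-cd)$.
\end{Theorem}

Let $\Pi$ be a uniformly distributed signed permutation matrix, independent of everything else. The subspaces $E_k$ and $\Pi E_k$ have the same distribution. The next lemma, proved in Section \ref{sec:tools}, uses this to pass from rearrangements to general norms.

\begin{Lemma}\label{lemma:perm}
Let $a,\beta>0$ and assume that $z\in\R^n$ satisfies $\|z\|_{[j]}\le a+\beta\sqrt{\phi(j)}$ for every $j$. If $b(K)=1$ and $t\ge1$, then with probability at least $1-\exp(-t^2)$,
$$
\|\Pi z\|_K\le C\bigl(a+\beta(\ell(K)+t)\bigr),
$$
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:deviation}]
Normalize so that $b(K)=1$; then $\sqrt\gamma\,\ell(K)\le\sqrt d$.

We first find one vector in $E_d$ whose norm is correct. Given $E_d$, choose $Y$ uniformly in $\sqrt nS_{E_d}$. The vectors $\Pi Y^*$ and $\Pi G^*$ are distributed as $Y$ and $G$, respectively. By Theorem \ref{thm:profile} with $\eps=\sqrt\gamma$, and Lemma \ref{lemma:perm} with $z=Y^*-G^*$ and $t=\sqrt d$,
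$$
\|\Pi Y^*-\Pi G^*\|_K\lesssim\sqrt d+\sqrt\gamma\bigl(\ell(K)+\sqrt d\bigr)\lesssim\sqrt d
$$
with probability at least $1-2\exp(-cd)$. Combining this with the concentration of $\|G\|_K$, and decreasing $c$, we have with probability at least $1-2\exp(-cd)$ that
\begin{equation}\label{eq:one-vector}
\bigl|\|Y\|_K-\ell(K)\bigr|\lesssim\sqrt d .
\end{equation}

Next, set $k=\min\{n,\lceil d/\gamma\rceil\}$, so that $\gamma k/2\le d\le k$ and $\ell(K)\le\sqrt k$. By Lemma \ref{lemma:rank} below, Theorem \ref{thm:profile} and \eqref{eq:q}, with probability at least $1-2\exp(-ck)$ we have $\dim E_k=k$, and every $y\in\sqrt nS_{E_k}$ satisfies $\|y\|_{[j]}\lesssim\sqrt k+\sqrt{\phi(j)}$ for all $j$. Condition on such a subspace, and apply Lemma \ref{lemma:perm} with $t=2\sqrt k$ to $\sqrt nx$, for each $x$ in a $1/2$-net of $S_{E_k}$ of cardinality at most $5^k$. By the union bound and convexity, with probability at least $1-\exp(-k)$,
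$$
\sup_{x\in S_{E_k}}\sqrt n\|\Pi x\|_K\lesssim\sqrt k .
$$
As $\Pi E_k$ is distributed as $E_k$, the Lipschitz constant of $\sqrt n\|\ \|_K$ on $E_k$ is at most $C\sqrt k$ with probability at least $1-2\exp(-ck)$. By Theorem \ref{thm:step}, the oscillation of this function on $S_{E_d}$ is at most $C'\sqrt k\cdot\sqrt{d/k}=C'\sqrt d$. The claim follows from \eqref{eq:one-vector}.
\end{proof}

\begin{Remark}
The proofs of Theorems \ref{thm:spread}, \ref{thm:step} and \ref{thm:profile} use only that $\E\xi=0$ and $\E\xi^2=1$. Hence $(2)$ holds for any nonzero centred $\xi$ with a finite variance, provided that the columns of the matrix are multiplied by independent random signs. We do not prove it for non-symmetric $\xi$ without those signs. Also, our proof that a finite variance is necessary makes essential use of the exponential probability estimate in $(3)$.
\end{Remark}

Several ideas in the argument come from earlier work. The use of almost constant rearrangements and permutation invariance as a substitute for rotation invariance is from \cite{BM}. Projecting away all but one block of columns, as we do in Section \ref{sec:spread}, is the test projection method of \cite{TV,RV,NV}. The volumetric argument in Lemma \ref{lemma:uniform} is in the spirit of the coverings in \cite{RT}. Lemma \ref{lemma:KR} is a regularized Kac-Rice computation, and the chaining argument that follows it is Schechtman's \cite{Sch}.

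Section \ref{sec:examples} contains examples and the proof of necessity, and Section \ref{sec:tools} collects the probabilistic tools. Theorems \ref{thm:spread}, \ref{thm:step} and \ref{thm:profile} are proved in Sections \ref{sec:spread}, \ref{sec:step} and \ref{sec:profile}.

\vskip0.3cm
As for notation, $C,C_1,\dots$ are absolute constants, as are the constants implicit in $\lesssim$ and $\sim$. The positive constants $c,c_1,\dots$ may depend on $\xi$ and on the parameters $\eps,\eta,\gamma$, but never on $K$ or on a dimension. Constants may change from line to line. A probability estimate $1-2\exp(-ck)$ is void when $k\le(\log2)/c$. In proving one we may therefore assume that $k$ is large in terms of $\xi$ and the parameters, and any constant in front of the exponential can be replaced by $2$ by decreasing $c$. For a matrix $W\ne0$, $\|W\|$ and $\|W\|_{HS}$ are the operator and Hilbert-Schmidt norms, and $r(W)=\|W\|_{HS}^2/\|W\|^2$. The volume of $B_2^k$ is denoted by $\omega_k$.

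\section{Examples}\label{sec:examples}
\subsection{The cube, inverses and quotients}
Let us return to the cube, for which $b(B_\infty^n)=1$ and $\ell(B_\infty^n)=(1+o(1))\sqrt{2\log n}$. By Theorem \ref{thm:main}, if $d=o(\log n)$, then with probability tending to $1$,
$$
\|x\|_\infty=(1+o(1))\sqrt{\frac{2\log n}{n}}\qquad{\rm uniformly\ in}\ x\in S_{E_d}.
$$
For $d=1$ and symmetric entries this gives the delocalization of normal vectors from \cite{NV} with the exact constant, and with two moments in place of subgaussian tails.

If the square matrix with rows $Z_1,\dots,Z_n$ is invertible, the last $d$ columns of its inverse span $E_d$. Thus the columns of a random sign matrix fail in Example \ref{ex:cube}, while the columns of its inverse span almost Euclidean sections of an arbitrary convex body.

Finally, the dual of the quotient $(\R^n,\|\ \|_K)/{\rm span}(Z_1,\dots,Z_{n-d})$ is $(E_d,\|\ \|_{K^\circ})$. Therefore the quotient of any normed space by $n-d$ random vertices of the cube is almost Euclidean with probability at least $1-2\exp(-cd^*(K^\circ))$, provided that $d\le c_0\eps^2d^*(K^\circ)$.

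\subsection{Infinite variance}\label{sec:infinite}
We prove that $(3)\Rightarrow(1)$ in Theorem \ref{thm:main}. Suppose that $\E\xi^2=\infty$ and that $(3)$ holds with constants $c$ and $D$. Fix an integer $m>2D^2$ and consider the norm
$$
\|x\|_K=\max\Bigl\{\|x\|_2,\ \sqrt m\max_{l\le m}|x_l|\Bigr\}.
$$
As $n\to\infty$ we have $d^*(K)=(1+o(1))n/m$. Set $d=\lfloor cd^*(K)\rfloor$, and write the matrix with rows $Z_1,\dots,Z_{n-d}$ as $[A_0\,|\,B]$, where $A_0$ consists of the first $m$ columns.

By Fatou's lemma, $(1-\E\cos t\xi)/t^2\to\infty$ as $t\to0$. Hence, for \emph{every} $\sigma>0$, $|\E e^{it\xi}|\le\exp(-\sigma^2t^2/2)$ in some neighbourhood of $0$. Let $\rho_i$ be the distance from the $i$-th row of $B$ to the span of the other rows. That span has codimension at least $d/2$ for large $n$. Apply Lemma \ref{lemma:lower-tail} below to the projection onto its orthogonal complement. With probability tending to $1$ we get $\rho_i^2\ge\sigma^2d/4$ for all $i$. In that case $B$ has the right inverse $B^+=B^T(BB^T)^{-1}$, and
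$$
\|B^+\|_{HS}^2=\tr(BB^T)^{-1}=\sum_i\rho_i^{-2}\le\frac{4n}{\sigma^2d}.
$$
Since $n/d$ is bounded and $\sigma$ is arbitrary, $\|B^+\|_{HS}\to0$ in probability.

Put $\tau=c/(2m)$ and choose $s$ with $\Pr(|\xi|\le s)^m\ge e^{-\tau}$. With probability at least $e^{-\tau n}$ all the entries of $A_0$ lie in $[-s,s]$. Conditioned on this event they are still independent, centred and independent of $B$, so the conditional mean of $\|B^+A_0\|_{HS}^2$, given $B$, is at most $ms^2\|B^+\|_{HS}^2$. Thus, for large $n$,
$$
\Pr\left(\|B^+A_0\|\le1\right)\ge\tfrac12e^{-\tau n}>2\exp(-cd^*(K)).
$$
When $\|B^+A_0\|\le1$, the operator $Tz=(z,-B^+A_0z)$ maps $\R^m$ into $E_d$ and
$$
\sqrt m\|z\|_\infty\le\|Tz\|_K\le\sqrt{2m}\|z\|_\infty .
$$
The Banach-Mazur distance between $\ell_\infty^m$ and $\ell_2^m$ is $\sqrt m$. So the distance from $E_d$ to a Euclidean space is at least $\sqrt{m/2}>D$, contradicting $(3)$. \qed

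\section{Lower tails and signed permutations}\label{sec:tools}
We use the following standard facts; see \cite{AGM,BLM}. If $f$ is $L$-Lipschitz, then ${\rm Var}f(G)\le L^2$ and $\E\exp(s(f(G)-\E f(G)))\le\exp(s^2L^2/2)$ for all $s\in\R$. A $1$-Lipschitz function on $S^{k-1}$ deviates from its mean by more than $t$ on a set of measure at most $2\exp(-kt^2/C)$. By the Sudakov-Fernique inequality, if $Y$ and $Y'$ are centred gaussian vectors with $\E(Y_i-Y_l)^2\ge\E(Y'_i-Y'_l)^2$ for all $i,l$, then $\E\max_iY_i\ge\E\max_iY_i'$. By the bounded differences inequality, if a function of $N$ independent variables changes by at most $a$ when one of them is replaced, then it falls below its mean by $t$ with probability at most $\exp(-2t^2/(Na^2))$.

The first lemma is Odlyzko's well-known observation.

\begin{Lemma}\label{lemma:rank}
With probability at least $1-2\exp(-ck)$, $\dim E_k=k$.
\end{Lemma}
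\begin{proof}
Let $p=\max_a\Pr(\xi=a)<1$. On a subspace of codimension $s$, some $s$ coordinates are determined by the others, so $Z_i$ belongs to it with probability at most $p^s$. Hence $Z_1,\dots,Z_{n-k}$ are linearly dependent with probability at most $\sum_{s>k}p^s$.
\end{proof}

Under Assumption \ref{ass:xi} there are no exponential bounds on upper tails, but there are such bounds on lower tails. Their source is that for every $0<\eta<1$ there is $t_0=t_0(\eta,\xi)>0$ for which
\begin{equation}\label{eq:char}
|\E e^{it\xi}|\le\exp(-(1-\eta)t^2/2)\qquad{\rm whenever}\ |t|\le t_0 .
\end{equation}
If $\xi_l$ are independent copies of $\xi$ and $\|z\|_2=1$, then $\sum_lz_l\xi_l$ satisfies \eqref{eq:char} with the same $t_0$.

\begin{Lemma}\label{lemma:lower-tail}
For $\sigma,t_0>0$ and $0<\eta<1$ there is $c=c(\sigma,t_0,\eta)>0$ such that the following holds. Let $Y$ have independent coordinates that satisfy $|\E e^{itY_l}|\le\exp(-\sigma^2t^2/2)$ for $|t|\le t_0$. Then for every matrix $W\ne0$,
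$$
\Pr\left(\|WY\|_2^2\le(1-\eta)\sigma^2\|W\|_{HS}^2\right)\le2\exp(-cr(W)).
$$
\end{Lemma}
\begin{proof}
By scaling, assume that $\sigma=1$ and $\|W\|=1$, and put $r=\|W\|_{HS}^2$. Let $w_l$ be the columns of $W$, let $\chi(t)=\min\{|t|,(t_0-|t|)_+\}$, and for $\theta>0$ set
$$
Q=\Bigl(\sum_l\chi^2(\theta\inr{w_l,G})\Bigr)^{1/2},
$$
where $G$ is a standard gaussian vector in the target space of $W$, independent of $Y$. Then
$$
\E\exp(-\theta^2\|WY\|_2^2/2)=\E\exp(i\theta\inr{G,WY})\le\E\exp(-Q^2/2).
$$
Choose $\theta$ so small that $\theta^2\le\eta/4$ and $\E g^2{\bf 1}_{\{|g|\le t_0/(2\theta)\}}\ge1-\eta/4$. As $\|w_l\|_2\le1$, we have $\E Q^2\ge(1-\eta/4)\theta^2r$. Moreover, $Q$ is a $\theta$-Lipschitz function of $G$, so $\mu=\E Q$ satisfies $\mu^2\ge\E Q^2-\theta^2$. Since $Q^2\ge2\mu Q-\mu^2$,
$$
\E e^{-Q^2/2}\le e^{\mu^2/2}\,\E e^{-\mu Q}\le e^{-(1-\theta^2)\mu^2/2}\le2e^{-(1-\eta/2)\theta^2r/2}.
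$$
By Markov's inequality, the probability in question is at most $2\exp(-\eta\theta^2r/4)$.
\end{proof}

We need a uniform version of this estimate. A net argument would call for a bound on an operator norm, so we use volumes instead.

\begin{Lemma}\label{lemma:uniform}
For $0<\eta<1$ there is $c=c(\eta,\xi)>0$ such that the following holds. Let $\Xi$ be a matrix with $j$ columns whose entries are independent copies of $\xi$, and let $W$ be a fixed matrix with $j\le cr(W)$. With probability at least $1-2\exp(-cr(W))$,
$$
\|W\Xi z\|_2\ge(1-\eta)\|W\|_{HS}\|z\|_2\qquad{\rm for\ every}\ z\in\R^j.
$$
\end{Lemma}
\begin{proof}
Assume that $\|W\|_{HS}=1$, and put $T=W\Xi$ and $r=r(W)$. Let
$$
\Omega=\{z\in2B_2^j \ : \ \|Tz\|_2\le(1-\eta/2)\|z\|_2\}\qquad{\rm and}\qquad\Delta=\det(I+T^TT).
$$
Lemma \ref{lemma:lower-tail} and \eqref{eq:char} give $\E\vol(\Omega)\le2^{j+1}\omega_je^{-c_1r}$. By Hadamard's inequality and the independence of the columns, $\E\Delta\le\prod_{l\le j}\E(1+\|Te_l\|_2^2)=2^j$.

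If $\|Tz_0\|_2\le1-\eta$ for some unit vector $z_0$, then $\Omega$ contains the ellipsoid
$$
z_0+\{z \ : \ \|z\|_2^2+\|Tz\|_2^2\le(\eta/4)^2\},
$$
whose volume is $(\eta/4)^j\omega_j\Delta^{-1/2}$. By the inequalities of Markov and H\"older, the probability that such a vector exists is at most
$$
\E\left[\left(\frac{\vol(\Omega)}{(\eta/4)^j\omega_j}\right)^{2/3}\Delta^{1/3}\right]\le\left(2(8/\eta)^je^{-c_1r}\right)^{2/3}2^{j/3}.
$$
This is at most $2e^{-c_1r/2}$ if $j/r$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:perm}]
Let $j\le n$ be the largest integer with $\beta\sqrt{\phi(j)}\le a$, and take $j=0$ if there is none. Write $z=z'+z''$, where $z'$ consists of the $j$ largest coordinates of $z$. Then $\|\Pi z'\|_K\le\|z'\|_2\le2a$, and for $i>j$,
$$
z_i^*\le\|z\|_{[i]}/\sqrt i\le2\beta\sqrt{\log(en/i)}.
$$
It is standard that $\E G_i^*\gtrsim\sqrt{\log(en/i)}$ for $i\le\lceil n/2\rceil$. Splitting the support of $z''$ in half, we see that $z''$ is a sum of two vectors whose rearrangements are bounded coordinatewise by $C\beta\,\E G^*$.

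Let $p=t^2$. The norm $\Psi(x)=(\E\|\Pi x\|_K^p)^{1/p}$ is invariant under signed permutations, and is therefore monotone in $x^*$. By Jensen's inequality and gaussian concentration,
$$
\Psi(z'')\lesssim\beta\Psi(\E G^*)\le\beta(\E\|G\|_K^p)^{1/p}\lesssim\beta(\ell(K)+t).
$$
Finally, $\Pr(\|\Pi z''\|_K>e\Psi(z''))\le e^{-p}$.
\end{proof}

\section{Proof of Theorem \ref{thm:spread}}\label{sec:spread}
Let $A$ be the $(n-k)\times n$ matrix whose kernel is $E_k$. For $I\subset\{1,\dots,n\}$, let $A_I$ be the submatrix formed by the columns in $I$ and let $x_I$ be the restriction of $x$ to $I$. Set
$$
\tau=\eta/12,\qquad N=\lceil k/\tau\rceil,\qquad h=N+1-k,\qquad\lambda=\tau^2k/2 .
$$
As $j\le k\le\tau^2n/2$, we have
\begin{equation}\label{eq:parameters}
h\ge(1-\tau)N,\qquad j+N\le2k/\tau\le\tau n,\qquad\lambda(1+h/k)\le\tau k.
\end{equation}
The idea is to compare the mass of $x$ on a set of $j$ coordinates with its mass on a block of $N$ other coordinates. That comparison takes place in dimension proportional to $k$, regardless of $n$.

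\begin{Lemma}\label{lemma:block}
There are $\Lambda_0$ and $c_1$, depending on $\eta$ and $\xi$, such that if $k\ge\Lambda_0j$ and $I,J$ are disjoint sets with $|I|=N$ and $|J|=j$, then with probability at least $1-2\exp(-c_1k)$,
$$
(1-5\tau)\frac Nk\|x_J\|_2^2\le\|x_I\|_2^2\qquad{\rm for\ every}\ x\in E_k.
$$
\end{Lemma}
\begin{proof}
Condition on the $n-j-N$ columns outside $I\cup J$. The orthogonal complement of their span in $\R^{n-k}$ has dimension at least $N+j-k\ge h$. Let $U$ be an isometric embedding of $\R^h$ in that complement, and put
$$
M=U^TA_I,\qquad R=(\lambda+MM^T)^{-1},\qquad W=R^{1/2}U^T.
$$
If $Ax=0$ then $WA_Jx_J=-R^{1/2}Mx_I$. Since $\|R^{1/2}M\|\le1$,
\begin{equation}\label{eq:test}
\|WA_Jx_J\|_2\le\|x_I\|_2 .
\end{equation}

We bound $\|W\|_{HS}^2=\tr R$ from below by a one-sided form of the Marchenko-Pastur computation. The columns $y_1,\dots,y_N$ of $M$ are iid, with $\E y_ly_l^T$ equal to the identity. Let $y_{N+1}$ be another independent copy, put $R'=(R^{-1}+y_{N+1}y_{N+1}^T)^{-1}$, and let $\mu=\E\tr R$. Then
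$$
h=\lambda\tr R'+\sum_{l=1}^{N+1}\inr{R'y_l,y_l}.
$$
The terms in the sum are identically distributed. The last one equals $s/(1+s)$, where $s=\inr{Ry_{N+1},y_{N+1}}$ has mean $\mu$. Since $\tr R'\le\tr R$, Jensen's inequality gives $h\le\lambda\mu+(N+1)\mu/(1+\mu)$, that is,
$$
h\le\mu\bigl(k+\lambda(1+\mu)\bigr).
$$
By \eqref{eq:parameters}, either $\mu\ge h/k$ or $h\le(1+\tau)k\mu$. In both cases $\mu\ge(1-2\tau)N/k$.

Removing one column of $M$ increases $\tr R$ by an amount in $[0,1/\lambda]$, so replacing a column changes it by at most $1/\lambda$. Hence, with probability at least $1-\exp(-2\lambda^2/N)\ge1-\exp(-\tau^5k/4)$,
$$
\|W\|_{HS}^2\ge\mu-1\ge(1-3\tau)N/k\ge1 .
$$
On that event $r(W)\ge\lambda=\tau^2k/2$, because $\|W\|^2\le1/\lambda$. The matrix $A_J$ is independent of $W$, and the claim follows from \eqref{eq:test} and Lemma \ref{lemma:uniform}, used with $\tau$ in place of $\eta$.
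\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
For every $J$ of cardinality $j$, fix $\lfloor(n-j)/N\rfloor$ disjoint blocks $I\subset J^c$ of cardinality $N$. By \eqref{eq:parameters} they cover at least $(1-\tau)n$ coordinates. The number of pairs $(I,J)$ is at most $n\binom nj\le\exp(2\phi(j))\le\exp(2k/\Lambda)$. Thus, if $\Lambda\ge\max\{1,\Lambda_0,4/c_1\}$, Lemma \ref{lemma:block} holds for all of them with probability at least $1-2\exp(-c_1k/2)$. Summing over the blocks,
$$
(1-6\tau)\frac nk\|x_J\|_2^2\le\|x\|_2^2
$$
for every $J$ and every $x\in E_k$. It remains to note that $(1-6\tau)^{-1}\le1+\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}
Put $\alpha=d/k\ge\gamma$. Since $|f-\bar f|\le2L$ on $S_{E_k}$, we may assume that $\alpha$ is smaller than a suitable absolute constant. We may also assume that $k$, and with it $d$ and $n$, is large in terms of $\gamma$ and $\xi$. Throughout this section,
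$$
h=k-d,\qquad\delta=\alpha^2,\qquad\lambda=2\alpha^2k .
$$
We will show that, at resolution $\alpha$, the law of a random orthonormal pair in $E_d$ is at most $\exp(Cd)$ times the law of a random orthonormal pair in $E_k$. A chaining argument in dimension $d$ can absorb such a factor.

\subsection{Preliminary estimates}
Call a subspace \emph{$m$-flat} if each of its unit vectors satisfies $\|x\|_{[m]}^2\le4\alpha$.

\begin{Lemma}\label{lemma:density}
There is an integer $m=m(\gamma,\xi)$ such that the following holds. Let $u,v$ be orthonormal vectors that span an $m$-flat subspace, and let $\|x-u\|_2,\|y-v\|_2\le3\alpha$. Then
$$
\E\exp\left(-\frac{\inr{Z_1,x}^2+\inr{Z_1,y}^2}{2\delta^2}\right)\le\delta^2e^{C\alpha}.
$$
\end{Lemma}
\begin{proof}
The expectation equals
$$
\frac{\delta^2}{2\pi}\int_{\R^2}e^{-\delta^2\|t\|_2^2/2}\,\E e^{i\inr{Z_1,t_1x+t_2y}}\,dt .
$$
The vector $z=t_1x+t_2y$ is within $5\alpha\|t\|_2$ of $t_1u+t_2v$. Therefore $\|z\|_2\ge(1-5\alpha)\|t\|_2$ and $\|z\|_{[m]}\le3\sqrt\alpha\|t\|_2$. After the $m$ largest coordinates of $z$ are removed, the remaining ones are bounded by $\|t\|_2/\sqrt m$, and their squares sum to at least $(1-19\alpha)\|t\|_2^2$. By \eqref{eq:char} with $\eta=\gamma\le\alpha$,
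$$
|\E e^{i\inr{Z_1,z}}|\le\exp(-(1-20\alpha)\|t\|_2^2/2)\qquad{\rm if}\ \|t\|_2\le t_0\sqrt m.
$$
For other $t$ we bound the characteristic function by $1$. The expectation is thus at most
$$
\frac{\delta^2}{1-20\alpha}+\exp(-\delta^2t_0^2m/2).
$$
As $\alpha\ge\gamma$, the second term is at most $\alpha\delta^2$ for a suitable $m=m(\gamma,\xi)$.
\end{proof}

Fix this value of $m$. Write $F=E_k$ and define $M:F\to\R^h$ by $Mx=(\inr{Z_{n-k+i},x})_{i=1}^h$, so that $E_d=\ker M$.

\begin{Definition}
Let ${\cal A}$ be the event on which:
\begin{description}
\item{$(1)$} $\dim F=k$ and $\dim E_d=d$;
\item{$(2)$} $E_d$ is $m$-flat;
\item{$(3)$} $\det(\lambda+MM^T)\le e^{3d}\,k!/d!$.
\end{description}
\end{Definition}

\begin{Lemma}\label{lemma:A}
We have $\Pr({\cal A})\ge1-2\exp(-ck)$.
\end{Lemma}
\begin{proof}
Property $(1)$ follows from Lemma \ref{lemma:rank}. For $(2)$, let $k'=\lceil\alpha n\rceil$, and note that $d\le k'\le2\alpha n$. For large $n$, Theorem \ref{thm:spread} applies with $\eta=1$, $j=m$ and dimension $k'$. It shows that $E_{k'}\supset E_d$ is $m$-flat with probability at least $1-2\exp(-cn)$.

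For $(3)$, condition on a subspace $F$ of dimension $k$. The rows of $M$ are independent isotropic vectors in $F$. The mean squared distance from such a vector to a fixed subspace of $F$ is the codimension of that subspace. Hence the Gram determinant of $h-s$ rows has mean $k(k-1)\cdots(d+s+1)=k!/(d+s)!$. Expanding in principal minors,
$$
\E\det(\lambda+MM^T)=\sum_{s=0}^h\binom hs\lambda^s\frac{k!}{(d+s)!}\le\frac{k!}{d!}\left(1+\frac\lambda d\right)^h\le e^{2d}\frac{k!}{d!}.
$$
Thus $(3)$ fails with conditional probability at most $e^{-d}$.
\end{proof}

\subsection{Comparison with the Haar measure}
From now on, condition on $Z_1,\dots,Z_{n-k}$ and assume that $\dim F=k$. For a subspace $H$, let $V(H)$ be the set of orthonormal pairs in $H$, with its rotation invariant probability measure $\nu_H$. If $(u,v)\in V(F)$ and $\|x-u\|_2,\|y-v\|_2\le3\alpha$, then the Gram-Schmidt orthonormalization of $(x,y)$ is within distance $C_1\alpha$ of $(u,v)$ in $F\times F$. For $B\subset V(F)$, let $B^+$ be the closed $C_1\alpha$-neighbourhood of $B$ in $V(F)$.

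\begin{Lemma}\label{lemma:KR}
For every Borel set $B\subset V(F)$,
$$
\E\left[{\bf 1}_{\cal A}\,\nu_{E_d}(B)\right]\le e^{Cd}\,\nu_F(B^+).
$$
\end{Lemma}
\begin{proof}
By Property $(2)$, we may assume that every pair in $B$ spans an $m$-flat subspace. Let $\Omega$ be the set of pairs $(x,y)\in F\times F$ for which there is $(u,v)\in B$ with $\|x-u\|_2,\|y-v\|_2<3\alpha$. We estimate
$$
{\cal I}=\int_\Omega\exp\left(-\frac{\|Mx\|_2^2+\|My\|_2^2}{2\delta^2}\right)dx\,dy
$$
in two ways.

The set $\Omega$ lies in the product of two balls of radius $1+3\alpha$. The Gram-Schmidt map sends the uniform measure on that product to $\nu_F$, and sends $\Omega$ into $B^+$. By Lemma \ref{lemma:density} and the independence of the rows,
\begin{equation}\label{eq:KR-upper}
\E{\cal I}\le\delta^{2h}e^{C\alpha h}(1+3\alpha)^{2k}\omega_k^2\,\nu_F(B^+)\le\delta^{2h}e^{C'd}\omega_k^2\,\nu_F(B^+).
\end{equation}

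Now suppose that ${\cal A}$ occurs. Consider the pairs $(s_1u,\ s_2u+s_3v)$, where $(u,v)\in B\cap V(E_d)$, $s_1,s_3\in[1-\alpha,1]$ and $|s_2|\le\alpha$. They form a subset of $E_d\times E_d$ of volume
$$
(1-(1-\alpha)^d)\omega_d\cdot2\alpha\cdot(1-(1-\alpha)^{d-1})\omega_{d-1}\cdot\nu_{E_d}(B)\ge\alpha^3\omega_d^2\,\nu_{E_d}(B),
$$
because $\omega_d\le2\omega_{d-1}$. Let $H$ be the orthogonal complement of $E_d$ in $F$; its dimension is $h$. Each of these pairs remains in $\Omega$ when vectors from $H$ of norm at most $\alpha$ are added to its two components.

Let $M_H$ be the restriction of $M$ to $H$. The centred gaussian vector in $H$ with covariance $\delta^2(\lambda+M_H^TM_H)^{-1}$ has mean squared norm at most $h\delta^2/\lambda\le\alpha^2/2$. So its norm is at most $\alpha$ with probability at least $1/2$, and
$$
\int_{H\cap\alpha B_2^n}e^{-\|Mw\|_2^2/2\delta^2}dw\ge\int_{H\cap\alpha B_2^n}e^{-(\|Mw\|_2^2+\lambda\|w\|_2^2)/2\delta^2}dw\ge\frac{(2\pi\delta^2)^{h/2}}{2\det(\lambda+MM^T)^{1/2}}.
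$$
Since $M$ vanishes on $E_d$, Fubini's theorem and Property $(3)$ show that on ${\cal A}$,
\begin{equation}\label{eq:KR-lower}
{\cal I}\ge\frac{\alpha^3}{4}\omega_d^2(2\pi\delta^2)^he^{-3d}\frac{d!}{k!}\,\nu_{E_d}(B).
\end{equation}
Put $a_s=\omega_s^2\,s!/(2\pi)^s$. Comparing \eqref{eq:KR-upper} and \eqref{eq:KR-lower},
$$
\E\left[{\bf 1}_{\cal A}\,\nu_{E_d}(B)\right]\le4\alpha^{-3}e^{(C'+3)d}\,\frac{a_k}{a_d}\,\nu_F(B^+).
$$
By Stirling's formula $a_s\sim s^{-1/2}$, so $a_k/a_d\lesssim1$. Finally, $\alpha^{-3}\le e^d$ because $d$ is large.
\end{proof}

\subsection{The oscillation on $S_{E_d}$}
We may assume that $L=1$. On ${\cal A}$, let $O:\R^d\to E_d$ be a uniformly distributed linear isometry. Fix distinct $p,p'\in S^{d-1}$. There are orthonormal $w,w'\in\R^d$ for which $p=aw+a'w'$ and $p'=aw-a'w'$, where $a'=\|p-p'\|_2/2$. Given $E_d$, the pair $(Ow,Ow')$ has law $\nu_{E_d}$.

For a fixed $u\in S_F$, the function $v\mapsto f(au+a'v)-f(au-a'v)$ is odd and $\|p-p'\|_2$-Lipschitz on the unit sphere of $F\cap u^\perp$. By concentration on that sphere,
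$$
\nu_F\left\{(u,v) \ : \ |f(au+a'v)-f(au-a'v)|>t\|p-p'\|_2\right\}\le2\exp(-kt^2/C).
$$
Moving $(u,v)$ by $C_1\alpha$ changes this difference by at most $2C_1\alpha$. Therefore, by Lemma \ref{lemma:KR},
\begin{equation}\label{eq:increments}
\Pr\left({\cal A}\cap\{|f(Op)-f(Op')|>t\|p-p'\|_2+3C_1\alpha\}\right)\le2\exp(Cd-kt^2/C).
\end{equation}
In the same way, concentration on $S_F$ gives
\begin{equation}\label{eq:start}
\Pr\left({\cal A}\cap\{|f(Op)-\bar f|>t+3C_1\alpha\}\right)\le2\exp(Cd-kt^2/C).
\end{equation}

Let $s_1=\lceil\log_2(1/\alpha)\rceil$. For $0\le s\le s_1$, let ${\cal N}_s$ be a $2^{-s}$-net of $S^{d-1}$ of cardinality at most $(3\cdot2^s)^d$, and put $t_s=C_2\sqrt{(s+1)\alpha}$. Apply \eqref{eq:start} with $t=t_0$ to every point of ${\cal N}_0$, and \eqref{eq:increments} with $t=t_s$ to every pair in ${\cal N}_s\times{\cal N}_{s+1}$, $s<s_1$. Since $kt_s^2=C_2^2(s+1)d$, the exceptional events have total probability at most $e^{-d}$ if $C_2$ is a large enough absolute constant.

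On the rest of ${\cal A}$, approximate each $p\in S^{d-1}$ by a nearest point in each net. This gives
$$
|f(Op)-\bar f|\le t_0+\sum_{s<s_1}2^{1-s}t_s+3C_1\alpha(s_1+1)+2^{-s_1}\lesssim\sqrt\alpha .
$$
Integrating over $Z_1,\dots,Z_{n-k}$ and using Lemma \ref{lemma:A} completes the proof of Theorem \ref{thm:step}. \qed

\section{Proof of Theorem \ref{thm:profile}}\label{sec:profile}
For $y\in\R^n$ set
$$
D_j(y)=\Bigl(\sum_{i\le j}(y_i^*-q_i)^2\Bigr)^{1/2}.
$$
The map $y\mapsto y^*$ is a Euclidean contraction, so $D_j$ is $1$-Lipschitz. Restricting $y$ and $y'$ to the union of the sets of their $j$ largest coordinates does not change $D_j(y)$ or $D_j(y')$. Hence we also have
\begin{equation}\label{eq:D-lip}
|D_j(y)-D_j(y')|\le\sqrt2\|y-y'\|_{[j]} .
\end{equation}

\subsection{A typical vector in a well spread subspace}
It is at this point that the constant $1+\eta$ in Theorem \ref{thm:spread} is needed. It allows an upper bound on the coordinates to imply a lower bound.

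\begin{Lemma}\label{lemma:mean}
For $0<\eps<1$ there are $0<\eta<1$ and $k_0$, depending only on $\eps$, such that the following holds. Let $F\subset\R^n$ have dimension $k\ge k_0$ and let $1\le j\le n$. Assume that either $F=\R^n$, or
\begin{equation}\label{eq:mean-assumption}
j\le\eta n\qquad{\rm and}\qquad\sup_{x\in S_F}\|x\|_{[2]}^2\le(1+\eta)k/n.
\end{equation}
Let $P_F$ be the orthogonal projection onto $F$, put $Y=\sqrt{n/k}\,P_FG$, and let $X$ be uniformly distributed in $S_F$. Then both $\E D_j(Y)$ and $\E D_j(\sqrt nX)$ are at most $\eps\sqrt{\phi(j)}$.
\end{Lemma}
\begin{proof}
In both cases the covariance $\Sigma=(n/k)P_F$ of $Y$ has trace $n$, and its principal $2\times2$ submatrices have norm at most $1+\eta$. Put $t=\sqrt{2\log(en/j)}$, so that $jt^2=2\phi(j)$. Since $\Sigma_{ii}\le1+\eta$ and $\E(g^2-t^2)_+\le2e^{-t^2/2}\le j/n$,
\begin{equation}\label{eq:second-moment}
\E\|Y\|_{[j]}^2\le(1+\eta)\left(jt^2+n\E(g^2-t^2)_+\right)\le(1+\eta)j(t^2+1).
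\end{equation}

Suppose first that $j\le\eta n$, and write $o(1)$ for quantities that tend to $0$ with $\eta$, uniformly in everything else. The nonnegative numbers $1+\eta-\Sigma_{ii}$ have average $\eta$, so at least $n/2$ indices satisfy $\Sigma_{ii}\ge1-\eta$. For two such indices $i\ne l$,
$$
1-\eta+|\Sigma_{il}|\le\tfrac12(\Sigma_{ii}+\Sigma_{ll})+|\Sigma_{il}|\le1+\eta,
$$
and hence $\E(Y_i-Y_l)^2\ge2(1-3\eta)$. Choose $j$ disjoint sets of such indices, each of cardinality $N=\lfloor n/(2j)\rfloor$. Applying the Sudakov-Fernique inequality in each set, with independent standard gaussian variables $g_l$,
$$
\E\sum_{i\le j}Y_i^*\ge j\sqrt{1-3\eta}\ \E\max_{l\le N}g_l=(1-o(1))jt .
$$
Expanding the square and using \eqref{eq:second-moment}, we get $\E\sum_{i\le j}(Y_i^*-t)^2=o(1)\phi(j)$. Similarly, \eqref{eq:q} and $q_j=(1-o(1))t$ imply that $\sum_{i\le j}(q_i-t)^2=o(1)\phi(j)$. Thus we can fix $\eta$ for which
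\begin{equation}\label{eq:mean-Y}
\E D_j(Y)\le\tfrac\eps2\sqrt{\phi(j)}.
\end{equation}

If $j>\eta n$, then $F=\R^n$, $Y=G$ and $\phi(j)\ge\eta n$. The empirical quantile function of a sample from $|g|$ converges in mean square to the true one, which means that $\E\|G^*-q\|_2/\sqrt n\to0$. Hence \eqref{eq:mean-Y} holds in this case too if $k_0$ is large.

Finally, one may write $Y=\rho\sqrt nX$, where $\rho=\|P_FG\|_2/\sqrt k$ is independent of $X$, $\E\rho^2=1$ and $\E(\rho-1)^2\le2/k$. By \eqref{eq:D-lip} and \eqref{eq:second-moment},
$$
\E|D_j(Y)-D_j(\sqrt nX)|\le\frac2{\sqrt k}\bigl(\E\|Y\|_{[j]}^2\bigr)^{1/2}\lesssim\sqrt{\phi(j)/k},
$$
and the claim follows by increasing $k_0$.
\end{proof}

\subsection{A uniform estimate at each scale}
\begin{Lemma}\label{lemma:scales}
For $0<\eps<1$ there is $c=c(\eps,\xi)>0$ such that for $1\le d\le n$, with probability at least $1-2\exp(-cd)$, every $y\in\sqrt nS_{E_d}\cup\{G\}$ satisfies
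$$
D_j(y)\le C\bigl(\sqrt d+\eps\sqrt{\phi(j)}\bigr)\qquad{\rm for\ every}\ 1\le j\le n.
$$
\end{Lemma}
\begin{proof}
Let $\eta$ and $k_0$ be as in Lemma \ref{lemma:mean}, and let $\Lambda$ be given by Theorem \ref{thm:spread} for that $\eta$. Fix an integer $\Lambda_1\ge\eps^{-2}\max\{\Lambda,1/\eta\}$. We may assume that $d\ge k_0$. Since $D_j$ is increasing in $j$ and $\phi(j)/j$ is decreasing, it suffices to treat $j=n$ and $j=2,4,8,\dots$.

Fix such a $j$ and put $d_j=\lceil d+\eps^2\phi(j)\rceil$. By Lemma \ref{lemma:mean} and gaussian concentration, $D_j(G)\le2\sqrt{d_j}$ with probability at least $1-\exp(-d_j/2)$.

Turning to $E_d$, if $d_j\ge n$ then $D_j(y)\le\|y\|_2+\|q\|_2\le3\sqrt{d_j}$ for every $y\in\sqrt nS^{n-1}$. Otherwise, set
$$
k=\begin{cases}\Lambda_1d_j&{\rm if}\ \Lambda_1d_j\le\eta^2n/300,\\ n&{\rm otherwise}.\end{cases}
$$
In both cases $\gamma k\le d_j\le k$ for $\gamma=\eta^2/(300\Lambda_1)$. In the first case $k\ge\Lambda\phi(j)$ and $2\le j\le\eta k$. By Theorem \ref{thm:spread} and Lemma \ref{lemma:rank}, with probability at least $1-2\exp(-ck)$, the subspace $F=E_k$ then has dimension $k$ and satisfies \eqref{eq:mean-assumption}, and $\|x\|_{[j]}^2\le2k/n$ on $S_F$. In the second case $F=E_k=\R^n$ and the last inequality is trivial.

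Let $f(x)=D_j(\sqrt nx)$. By \eqref{eq:D-lip} its Lipschitz constant on $S_F$ is at most $2\sqrt k$, and by Lemma \ref{lemma:mean} its average on $S_F$ is at most $\eps\sqrt{\phi(j)}\le\sqrt{d_j}$. Theorem \ref{thm:step} shows that with probability at least $1-2\exp(-cd_j)$,
$$
\sup_{x\in S_{E_d}}f(x)\le\sup_{x\in S_{E_{d_j}}}f(x)\le\sqrt{d_j}+2C\sqrt k\sqrt{d_j/k}\lesssim\sqrt{d_j}.
$$
As $d_j\ge d+\eps^2j$, the union bound over $j$ completes the proof.
\end{proof}

\subsection{Returning to the rearrangements}
The function $D_j$ controls the \emph{first} $j$ coordinates of $y^*-q$, whereas \eqref{eq:profile} concerns its $j$ \emph{largest} ones. The monotonicity of $y^*$ closes that gap.

\begin{Lemma}\label{lemma:monotone}
Let $0<\eps\le1/2$ and $a\ge0$. If $D_j(y)\le a+\eps^2\sqrt{\phi(j)}$ for every $j$, then $\|y^*-q\|_{[j]}\le2a+C\eps\sqrt{\phi(j)}$ for every $j$.
\end{Lemma}
\begin{proof}
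Put $z=y^*-q$ and $\theta=\eps^2$, and fix $j$. For $i<j/\theta$ we have $\phi(i)\le\phi(j)/\theta$. Hence the coordinates $z_i$ with $i<j/\theta$ have Euclidean norm at most $a+\eps\sqrt{\phi(j)}$. It suffices to show that
\begin{equation}\label{eq:pointwise}
|z_i|\le a/\sqrt j+C\eps\sqrt{\log(en/j)}\qquad{\rm for}\ j/\theta\le i\le n .
\end{equation}
The function $t\mapsto-\log\Pr(|g|>t)$ is convex on $[0,\infty)$ and its derivative at $0$ exceeds $1/2$. Therefore $q_i-q_l\le2\log(l/i)$ whenever $i\le l$.

Let $w=\lceil\theta i\rceil\ge j$. If $z_i\ge0$, then for each of the $w$ indices $i-w<l\le i$,
$$
z_l\ge y_i^*-q_l\ge z_i-4\theta .
$$
If $z_i<0$ and $i+w-1\le n$, then similarly $z_l\le z_i+2\theta$ for the $w$ indices $i\le l<i+w$. If $z_i<0$ and $i+w-1>n$, then $|z_i|\le q_i=q_i-q_n\le2\theta$. In all three cases,
$$
|z_i|\le4\theta+\frac{D_{\min\{2i,n\}}(y)}{\sqrt w}\le4\theta+\frac a{\sqrt j}+\theta\sqrt{\frac{2\phi(i)}{\theta i}},
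$$
which implies \eqref{eq:pointwise}.
\end{proof}

To prove Theorem \ref{thm:profile}, apply Lemma \ref{lemma:scales} with $\eps^2/C$ in place of $\eps$, where $C\ge1$ is the constant from that lemma, and then Lemma \ref{lemma:monotone} with $a=C\sqrt d$. \qed

\end{document}
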